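# An $O(n^\varepsilon)$-Approximation for Stochastic Evaluation of Bounded-Depth Read-Once Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Stochastic Boolean Function Evaluation for read-once formulas, also called AND-OR trees. Each of the $n$ variables has a testing cost and is true independently with a known probability. The task is to evaluate the formula adaptively at minimum expected cost. Formulas of depth two can be handled exactly, but to our knowledge no sublinear approximation ratio has been published even for depth three.

We give a polynomial-time $O(n^\varepsilon)$-approximation algorithm for every fixed depth and every fixed $\varepsilon>0$, with arbitrary costs and probabilities. The algorithm equips each subformula with a single testing routine that does not depend on the rest of the formula. We show that this routine can stand in for any strategy in any context, both in finding certificates and in giving early signs of whether one will be found.

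## 1 Introduction

An instance of Stochastic Boolean Function Evaluation (SBFE) consists of a function $f(x_1,\dots,x_n)$, costs $c_i\ge0$, and probabilities $p_i\in(0,1)$. The variables are independent with $\Pr[x_i=1]=p_i$, and the value of $x_i$ can be learned by a test of cost $c_i$. A strategy performs tests until their outcomes determine $f$. An algorithm only has to name the next test. It is an $\alpha$-approximation if its expected cost is at most $\alpha$ times that of the best adaptive strategy. Testing in order of increasing cost is an $n$-approximation for every $f$ [5].

Read-once formulas are one of the oldest classes studied in this model, with work going back to the 1970s [15]. Evaluating them is the same as testing $s$-$t$ connectivity in a series–parallel network. For depth two, an optimal strategy finishes one gate before starting another and can be computed efficiently [3, 9]. In general such depth-first strategies are polynomially worse than optimal [9]. Happach, Hellerstein and Lidbetter [10] point out that no sublinear ratio is known, even with unit costs.

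Hellerstein, Plank and Schewior [12] recently showed how to interleave the evaluation of disjoint $k$-of-$n$ functions under one AND gate. This gave a constant ratio for unit-cost Matroid Basis Testing on partition matroids. They also record the existence of any non-trivial approximation for read-once formulas as open. We show how to interleave across any constant number of levels of AND and OR gates.

**Theorem 1.** *Fix $d\ge1$ and $\varepsilon>0$. There is a randomized polynomial-time $O(n^\varepsilon)$-approximation algorithm for SBFE on read-once formulas of depth at most $d$, with arbitrary costs and probabilities. It always ends with a certificate.*

Gates may have any fan-in, and probabilities may be exponentially close to 0 or 1. The hidden constant and the exponent of the running time depend on $d$ and $\varepsilon$. The theorem does not cover unbounded depth or threshold gates.

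### 1.1 Technical Overview

By duality and a doubling argument, it suffices to search for a 1-certificate within a given budget.

**Routines.** What we need from a subformula depends on its surroundings. Next to an expensive sibling under an AND gate, it should give cheap early warning of failure. Among many siblings under an OR gate, it should give a cheap early sign of success, however rare that sign is. These demands nest, and they arise at every cost scale.

We serve all of them with one *routine* per node. A routine has a constant number of steps, and step $t$ is meant to match anything that a strategy can do at cost $K^t$, where $K$ is a small power of $n$. A gate decides which steps of its children to execute, and it may execute more than $K$ times as many as its competitor can afford. An AND gate favors children that are likely to fail. An OR gate favors children that are likely to succeed, separately for each way in which the probability of success can grow over time.

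**Simulation.** We compare a routine with a strategy by answering the strategy's tests from what the routine has learned. When the strategy asks about something the routine has skipped, we invent an answer. The danger is a *miss*: the strategy collects a certificate, partly invented, while the routine finds none. We prove two statements together by induction.

1. A miss is about $K$ times less likely than a failure of the routine.
2. Whatever a strategy achieves through misses, the routine achieves about $K$ times as often, with almost equally good early predictions.

The first statement lets us multiply over the many children of an AND gate that are likely to succeed. The second lets us give up a constant factor, or even a polylogarithmic one, on each child that rarely succeeds. There can be only a few of those under one AND gate. At an OR gate, either we pursue all children of a given kind, or we already pursue far more of them than the competitor could.

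### 1.2 Further Discussion of Related Work

Two ideas of [12] were our starting point. One is to look for a single order of tests that remains good under every pruning. The other is to measure pruned strategies against a budget that holds only in expectation. The richness vectors of Section 2.1 are a multi-round form of that measure. Our doubling argument is the standard one [7, 8, 12, 13]. Replacing the tested variables by independent copies goes back to the hybrid argument of O'Donnell, Saks, Schramm and Servedio [14].

The usual benchmarks are too weak for our problem. Already at depth two, the optimum can exceed the expected cost of the cheapest certificate by a polynomial factor [1], and submodular goal values are exponential [5]. Competitive analysis against the cheapest certificate [4] therefore does not apply. Non-adaptive strategies can be approximated within a constant factor for unit costs [10], but they are polynomially worse than adaptive ones [11].

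The exact dynamic program of Greiner et al. [9] is exponential in the number of gates that have a variable as a child. Blanc, Lange and Tan [2] analyze a greedy rule based on influences, for strategies that may err. Diwan et al. [6] list NP-hardness for read-once formulas as open.

## 2 Preliminaries

A read-once formula is a rooted tree whose leaves are distinct variables and whose other nodes are AND or OR gates. Negations can be moved to the leaves and absorbed into the probabilities. The *height* of a node is its largest distance to a leaf below it, and the *depth* of the formula is the height of its root.

A *$b$-certificate* of a node is a partial assignment that forces its value to $b$. Exchanging AND with OR and $p_i$ with $1-p_i$ exchanges the two kinds of certificate. Fixing variables and simplifying does not increase the depth.

We set
$$L=\lceil 3d/\varepsilon\rceil,\qquad K=\lceil n^{1/L}\rceil,\qquad \delta_h=n^{-3(d+1-h)}\ \ (0\le h\le d),\qquad \xi=\delta_0/n^4 .$$
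We use $n$ only as an upper bound on the number of variables, so we may assume that it is large in terms of $d$ and $L$. We write $a\lesssim b$ for $a\le b\,(\log n)^{O(1)}$, where the exponent depends only on $d$ and $L$. Every such factor is less than $\sqrt K$, and every quantity $\lesssim n\delta_{h-1}$ is at most $\delta_h/2$. A probability is *negligible* if it is $n^{-\omega(1)}$.

**Estimates.** Let $R$ be a set of inputs whose membership can be decided in polynomial time. Draw $O(n/\xi^2)$ independent inputs once. For a partial assignment $\sigma$, let $\widehat\Pr[R\mid\sigma]$ be the fraction of them that lie in $R$ after being overwritten by $\sigma$. By Hoeffding's inequality and a union bound, with probability $1-2^{-n}$ this is within $\xi$ of $\Pr[R\mid\sigma]$ for all $3^n$ choices of $\sigma$.

We use polynomially many sets $R$, each defined before its sample is drawn. In Sections 4 and 5 we fix the samples and assume that all estimates are this accurate.

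### 2.1 Systems and richness

A *system* is a finite interactive process with hidden random variables and a clock that runs from $0$ to a horizon $J\le L$. A *user*, who may toss coins, repeatedly asks a permitted query, advances the clock by one, or halts. No queries are permitted at time $0$.

The *view* is the list of actions and answers so far. The user *passes $t$* when it moves the clock from $t$ to $t+1$, and the view at that moment is *checkpoint $t$*. An event may depend on the hidden variables and the final view. It counts as occurring only if the user reaches time $J$.

Let $\operatorname{val}(s,E)$ be the largest probability of $E$ that a user can obtain from view $s$. Under every user this is a supermartingale.

Suppose that one user operates several independent systems. Given all the views, their hidden variables are still independent, and each action changes one view. The product of the values is therefore a supermartingale, and
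$$\Pr[E_1\cap\dots\cap E_z\mid s_1,\dots,s_z]\le\prod_k\operatorname{val}(s_k,E_k).\tag{1}$$
The same holds for the expectation of a product of non-negative payoffs.

For a given user, let $q_t$ be the probability of passing $t$. For a positive vector $\theta=(\theta_0,\dots,\theta_{J-1})$, call $E$ *$\theta$-rich* if some user achieves
$$\Pr[E]\ge\theta_0\qquad\text{and}\qquad \Pr[E]\ge\theta_tq_t\quad(1\le t<J).$$
Thus $\theta_t$ measures how well $E$ can be predicted at time $t$. If a $\theta$-rich event is covered by $N$ events, one of them is $(\theta/N)$-rich.

Call $E$ *$\varphi$-regular* if its initial value is positive and, for all $t$, its value at every checkpoint $t$ lies in $\{0\}\cup[\varphi_t,2\varphi_t)$.

**Lemma 2.** *Let $\delta\ge\delta_0$. Every event splits into regular pieces and a remainder. The pieces have distinct vectors $\varphi$, whose entries are powers of two in $[2\delta,1]$. The remainder has probability $\lesssim\delta$ for every user. Moreover, every $\varphi$-regular event is $\varphi$-rich.*

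*Proof.* Start with the event as a single piece, and process $t=J-1,\dots,0$. Split each current piece $E'$ according to $\operatorname{val}(s,E')$, where $s$ is checkpoint $t$ of the run. The part where this value is below $4\delta$ has probability below $4\delta$ for every user, and it goes to the remainder. The other parts are labelled by the power of two $\varphi_t$ with $\varphi_t\le\operatorname{val}(s,E')<2\varphi_t$. This creates $\lesssim1$ parts in total.

The splits at times at most $t$ depend only on checkpoint $t$. At that checkpoint, the value of a final piece is therefore either zero or the value that defined $\varphi_t$. Pieces of initial value zero go to the remainder.

For the last claim, play optimally and halt whenever the value is zero. The probability of the event is then at least $\varphi_0$. It is also at least $\varphi_tq_t$, since every checkpoint $t$ that is passed has value at least $\varphi_t$. ∎

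**Lemma 3.** *Let $E_1,\dots,E_z$, with $z=O(1)$, be events of independent systems that share a clock. Suppose that their intersection is $\theta$-rich, with $\theta_0\ge n\delta$ and $\delta\ge\delta_0$. Then there are vectors $\varphi^k$ with entries in $[\delta,1]$ such that each $E_k$ is $\varphi^k$-rich and $\prod_k\varphi^k_t\gtrsim\theta_t$ for all $t$.*

*Proof.* Let a user witness richness with success probability $m\ge n\delta$. Split each $E_k$ by Lemma 2. The remainders account for at most $m/2$, so some intersection of regular pieces has probability $\gtrsim m$. By (1) at checkpoint $t$, this probability is at most $q_t\prod_k2\varphi^k_t$. Hence $\prod_k\varphi_t^k\gtrsim m/q_t\ge\theta_t$. ∎

## 3 An $O(n^\varepsilon)$-Approximation Algorithm

We first derive Theorem 1 from the following lemma, which is proved in Sections 4 and 5.

**Lemma 4.** *There is a randomized polynomial-time procedure* FindOne *for formulas of depth at most $d$ with at most $n$ variables, all of cost at least 1. Its cost is always $O(n^{1+\varepsilon})$. For every strategy $T$,*
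$$\Pr[\text{FindOne finds a 1-certificate}]\ \ge\ \Pr[T\text{ finds a 1-certificate within cost }n]-\tfrac18 .$$

The algorithm ALG first tests all variables of cost zero. Let $B_\ell=2^\ell c_{\min}$, where $c_{\min}$ is the least positive cost. Until it has a certificate, ALG performs phases $\ell=0,1,\dots$ of the following form.

1. Test all remaining variables of cost at most $B_\ell/n$, and simplify the formula.
2. With costs scaled by $n/B_\ell$, run FindOne on the resulting formula and on its dual. If both runs ask for the same test, reuse its outcome.

*Proof of Theorem 1.* Phase $\ell$ costs $O(n^\varepsilon)B_\ell$. All variables are tested once $B_\ell/n$ reaches the largest cost, so there are polynomially many phases.

Let OPT be an optimal strategy, with expected cost $C^*$, and put $\mu^*_\ell=\Pr[\operatorname{cost}(\mathrm{OPT})>B_\ell]$. Let $\mu_\ell$ be the probability that ALG is unfinished after phase $\ell$. Let $\mu_{-1}$ be the probability that it is unfinished after the free tests.

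Condition on the outcomes known after the first step of phase $\ell$. Substituting them into OPT gives a strategy for the remaining formula that costs no more than OPT on any input. Apply Lemma 4 to both kinds of certificate and average. This gives
$$\mu_\ell\le\tfrac14\mu_{\ell-1}+\mu^*_\ell .$$
We have $B_0\mu_{-1}\le C^*$, because OPT must pay for a test whenever the free variables do not determine $f$. Also $\sum_\ell B_\ell\mu^*_\ell\le2C^*$. Thus $\Gamma=\sum_{\ell\ge0}B_\ell\mu_{\ell-1}$ satisfies
$$\Gamma=B_0\mu_{-1}+2\sum_{\ell\ge0}B_\ell\mu_\ell\le C^*+\tfrac12\Gamma+4C^* .$$
The expected cost of ALG is at most $O(n^\varepsilon)\Gamma\le O(n^\varepsilon)\cdot10C^*$. ∎

## 4 Finding a 1-Certificate

A *routine* for a node $v$ is a deterministic strategy on the variables below $v$, divided into steps $1,\dots,L$. Let $X_t$ be the partial assignment known after step $t$. It determines $X_0,\dots,X_{t-1}$, and $X_0$ is empty.

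A routine may *report success* when it holds a 1-certificate of $v$, and it keeps running afterwards. Let $A_t$ be the event that it has reported success by the end of step $t$, so $A_0=\emptyset$.

A leaf of cost $c$ is tested in the first step $t$ with $c\le K^t$, if there is one. It reports success if the outcome is 1.

Now let $v$ be a gate. Write $X^i_\ell$ and $A^i_\ell$ for the objects belonging to a complete run of the routine of child $i$. In its step $t$, the gate goes through every child $i$ and through $\ell=1,\dots,t$. It executes step $\ell$ of $i$ if that is the next step of $i$ and one of the rules below applies. An AND gate reports success when all children have done so, and an OR gate when one has.

**Leaders.** For each $J\in[L]$, take the $K$ children with the largest $\widehat\Pr[\neg A^i_J]$ at an AND gate, or the largest $\widehat\Pr[A^i_J]$ at an OR gate. If there are fewer than $K$ children, take all of them. These children are the *leaders*.

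* **Rule 0.** Execute the step if $i$ is a leader.

**AND gates.** For $0\le j\le L$, put
$$H_j=\sum_i\Pr[\neg A^i_j],\qquad \hat H_j=\delta_0+\sum_i\widehat\Pr[\neg A^i_j].$$
Then $H_j+n\xi\le\hat H_j\le H_j+2\delta_0$. Call $t$ *viable* if $\hat H_{\ell-1}\le K^{t-\ell+2}$ for all $\ell\in[t]$.

* **Rule A1.** Execute the step if $t$ is viable and $i$ has not yet reported success.
* **Rule A2.** Execute the step if $\widehat\Pr[\neg A^i_J\mid X^i_{\ell-1}]\ge\hat H_JK^{\ell-t-2}$ for some $J\in[L]$.

For viable $J$, Rule A1 gives $A_J=\bigcap_iA^i_J$.

**OR gates.** A *plan* consists of a length $j\in[L]$, times $r_1\le\dots\le r_j\le L$ with $r_\ell\ge\ell$, and powers of two $\tau_0,\dots,\tau_{j-1}\in[\delta_0/n,1]$. Put $\tau_j=1$. There are $\lesssim1$ plans.

For a plan and a child $i$, define *checks* $j,j-1,\dots,1$ in this order, writing $R_\ell$ for the event that checks $\ell,\dots,j$ all hold. Check $j$ is the event $A^i_j$. For $\ell<j$, check $\ell$ holds if
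$$\widehat\Pr[R_{\ell+1}\mid X^i_\ell]\ge\tau_\ell .$$
The *mass* of $i$ is $w_i=\Pr[R_1]$, with estimate $\hat w_i$. The child is *eligible* if $\hat w_i\ge\tau_0$. Checks $1,\dots,\ell$ are determined by $X^i_\ell$, so every eligible child satisfies
$$\Pr[\text{checks }1,\dots,\ell\text{ hold}]\le2w_i/\tau_\ell\qquad(0\le\ell\le j).\tag{2}$$

The plan *selects* eligible children one at a time. It stops when none is left or when their total estimated mass reaches
$$\operatorname{cap}=\min_{0\le\ell<j}\tau_\ell K^{r_{\ell+1}-\ell+1}.$$

* **Rule O.** Execute the step if some plan that selects $i$ has $\ell\le j$ and $r_\ell\le t$, and its checks $1,\dots,\ell-1$ hold for $i$.

If $i$ is selected and $R_1$ occurs, then $i$ reports success by step $r_j$ of the gate.

Under all these rules, whether step $\ell$ of $i$ is executed by step $t$ of the gate is determined by $X^i_{\ell-1}$. In particular, different children proceed independently.

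**Lemma 5.** *Routines can be built and run in polynomial time. Except with negligible probability, step $t$ of a node of height $h$ costs at most $K^{3h+t}$, for all nodes and all $t$.*

*Proof.* A gate makes polynomially many calls to the routines of its children, because its estimates are nested at most $L+1$ deep. The depth is constant, so the total time is polynomial.

The cost bound holds at leaves. At a gate, we count the children whose step $\ell$ is executed in step $t$. Rule 0 contributes at most $LK$. The contribution of each other rule, for each $J$ or each plan, is bounded by a sum of independent indicators with mean $O(K^{t-\ell+2})$:

* for Rule A1, by viability;
* for Rule A2, by Markov's inequality and $H_J+n\xi\le\hat H_J$;
* for Rule O, by (2), since the selected children other than the last have total mass at most $2\operatorname{cap}$.

By Chernoff bounds, the count is $\lesssim K^{t-\ell+2}$ except with negligible probability. By induction, step $t$ then costs $\lesssim\sum_\ell K^{t-\ell+2}K^{3(h-1)+\ell}$, which is at most $K^{3h+t}$. ∎

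FindOne runs the routine of the root, and aborts before its cost exceeds $2K^{3d+L}=O(n^{1+\varepsilon})$.

## 5 The Analysis of the Routines

We regard a routine as a system in which the user, called an *observer*, is shown $X_t$ at time $t$.

A *simulator* for $v$ is a system whose hidden variables are the input below $v$ and private coins. At time $t\ge1$, the user may query a new variable below $v$, provided that the total cost of its queries stays at most $K^t$. The answer is computed from $X_t$, the coins and the view. It need not be the true value. We require the simulator to be *faithful*: given the view, the answer for $x_e$ is 1 with probability $p_e$.

The user *wins by time $J$* if the answers given up to time $J$ contain a 1-certificate of $v$. Let $D_J$ be the event that it wins by time $J$ and $A_J$ fails. This is a *miss*.

**Lemma 6.** *Every node of height $h$ has a faithful simulator with the following properties, for each horizon $J\in[L]$.*

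*(a) For some $\Lambda\lesssim1$, every user has $\Pr[D_J]\le\Lambda\Pr[\neg A_J]/K+\delta_h$.*

*(b) If $D_J$ is $\theta$-rich with $\theta_0\ge\delta_h$, then $A_J$ is $\psi$-rich for observers, where $\psi_0\gtrsim K\theta_0$ and $\psi_t\gtrsim\theta_t$ for all $t$.*

*Proof of Lemma 4.* A user of the root's simulator may advance to time $L$ and then follow $T$ up to cost $n\le K^L$. By faithfulness, it wins with the probability that $T$ finds a 1-certificate within cost $n$. By (a), $\Pr[A_L]$ falls short of this by at most $\Lambda/K+\delta_d=o(1)$. Inaccurate estimates and aborts have negligible probability. ∎

We prove Lemma 6 by induction on $h$. At a leaf, the simulator answers truthfully. A query at time $t$ is permitted only if the routine has made that test by step $t$, so there are no misses.

At a gate $v$, we run the simulator of each child $i$ on a *virtual run* $Y^i_0,Y^i_1,\dots$ of that child's routine, with its own clock. When the user queries a variable below $i$, we advance that clock as little as needed to permit the query, and then forward the query.

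Suppose that this moves the clock of $i$ from $\ell-1$ to $\ell$, at time $t$ of the gate. If $i$ has not been forked and the gate executes step $\ell$ of $i$ by its step $t$, we put $Y^i_\ell=X^i_\ell$. Otherwise $i$ is *forked*, now and for the rest of the run. We then use fresh coins to draw $Y^i_\ell$ from the law of $X^i_\ell$ given $X^i_{\ell-1}=Y^i_{\ell-1}$.

This construction has three properties.

* **(P1)** The parts belonging to different children are independent systems, and at time $t$ they use only what the gate knows after step $t$.
* **(P2)** The decision to fork at step $\ell$ uses nothing about $X^i$ beyond $X^i_{\ell-1}$. So each step of $Y^i$ has the correct law given the past. The guarantees for child $i$ therefore apply to $Y^i$, and the gate's simulator is faithful.
* **(P3)** At time $t$, each child's clock is at most $t$, and at most $K^{t-\ell+1}$ of these clocks have reached $\ell$. Indeed, the user has spent at least $K^{\ell-1}$ below each such child.

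Leaders are never forked. When needed, we extend $Y^i$ beyond the child's final clock value, following $X^i$ if the child has not been forked. Fix the horizon $J$ from now on.

### 5.1 AND gates

**Cases in which winning is unlikely.** By (a) for child $i$, the user fails to win $i$ by time $j$ of that child's clock with probability at least $\frac12\Pr[\neg A^i_j]-\delta_{h-1}$. Let $Z_j$ count the children for which it fails. The payoff form of (1) gives
$$\mathbb E\big[2^{-Z_j}\big]\le\prod_i\Big(1-\tfrac14\Pr[\neg A^i_j]+\delta_{h-1}\Big)\le e^{1-H_j/4}.$$
A win at $v$ forces $Z_J=0$. By (P3), it also forces $Z_{\ell-1}\le K^{J-\ell+1}$ for every $\ell\in[J]$.

If $J$ is not viable, then $H_{\ell-1}\ge K^{J-\ell+2}-1$ for some $\ell$, and Markov's inequality shows that a win has negligible probability. The same is true if $H_J>\log^2n$. In both cases (a) holds and (b) is vacuous. So assume that $J$ is viable and $H_J\le\log^2n$.

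**Proof of (a).** For a set $G$ of children, put $A^G=\bigcap_{i\in G}A^i_J$. Call $G$ *bad* if the user wins all its members and $A^G$ fails. We claim that
$$\Pr[G\text{ is bad}]\lesssim\hat H_J/K+n\delta_{h-1}.\tag{3}$$

Suppose that child $i$ is won and $A^i_J$ fails. If $i$ was not forked, this is a miss at $i$. By (a) for the children, such misses have total probability $\lesssim H_J/K+n\delta_{h-1}$.

If $i$ is forked at its step $\ell$ at time $t$, then Rule A2 did not apply. By (P2), the conditional probability of $\neg A^i_J$ at that moment is at most
$$\hat H_JK^{\ell-t-2}+\xi\le2\hat H_JK^{\ell-t-2}.$$
By (P3), at most $K^{t-\ell+1}$ forks occur for each pair $(\ell,t)$. Forked children thus contribute at most $2L^2\hat H_J/K$, which proves (3).

Take $G$ to be the set of all children. Since $\Pr[\neg A_J]\ge1-e^{-H_J}\gtrsim H_J$, part (a) follows.

**Proof of (b).** Call $i$ *heavy* if $\Pr[\neg A^i_J]\ge1/4$. There are $O(\log^2n)$ children with failure probability at least $1/5$, so every heavy child is a leader.

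Make each heavy child a *block* of its own. Partition the other children into $O(\log^2n)$ *light blocks*, each with total failure probability at most $1/2$. By (3), every block is bad with probability $\lesssim1/K$, for every user. By (1) and a union bound, at least $z$ blocks are bad with probability at most $K^{-z/2}$. For a suitable constant $z$, this is at most $\delta_h/2$.

On $D_J$ all blocks are won and at least one is bad. There are $\lesssim1$ sets of fewer than $z$ blocks. Hence, for some such set $\mathcal Z\ne\emptyset$, the event
$$\{\text{every }G\in\mathcal Z\text{ is bad}\}\cap A^Q$$
is $\theta'$-rich with $\theta'\gtrsim\theta$. Here $Q$ consists of the children outside the blocks of $\mathcal Z$.

Apply Lemma 3 with $\delta=\delta_{h-1}$. We obtain vectors with
$$\varphi^Q_t\prod_{G\in\mathcal Z}\varphi^G_t\gtrsim\theta_t\qquad\text{for all }t,$$
such that $A^Q$ is $\varphi^Q$-rich and the event that $G$ is bad is $\varphi^G$-rich, each in its own system. We turn each of these users into an observer.

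* The user for $Q$ is already an observer. By (P1), it can run the simulator itself from what it is shown.
* Let $G=\{i\}$ be heavy. The child is never forked, and its clock passes $t$ only after the gate's clock has done so. Advancing it to $J$ at the end shows that a miss at $i$ is $\varphi^G$-rich. By (b) for $i$, the event $A^G$ is $\psi^G$-rich for observers, with $\psi^G_0\gtrsim K\varphi^G_0$ and $\psi^G_t\gtrsim\varphi^G_t$. As $i$ is a leader, the gate knows $X^i_t$ after its step $t$.
* Let $G$ be light. Then $\Pr[A^G]\ge1/2$, so the observer who never stops shows that $A^G$ is $\psi^G$-rich for $\psi^G=(\frac12,\dots,\frac12)$. The same two inequalities hold, because $\varphi^G_t\le1$ and, by (3), $\varphi^G_0\lesssim1/K$.

These observers look at disjoint sets of variables. Run them independently, and pass $t$ if all of them pass $t$. Both the success probabilities and the passing probabilities multiply. So $A_J=A^Q\cap\bigcap_{G\in\mathcal Z}A^G$ is $\psi$-rich for $\psi_t=\varphi^Q_t\prod_G\psi^G_t$. We have $\psi_t\gtrsim\theta_t$ for all $t$, and $\psi_0\gtrsim K\theta_0$ because $\mathcal Z\neq\emptyset$. This proves (b).

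### 5.2 OR gates

Let $F_i$ be the event that child $i$ has not reported success in the steps that the gate has executed by the end of its step $J$. These events are independent, and $F=\bigcap_iF_i$ is the event $\neg A_J$.

Put $s_i=\Pr[\neg F_i]$ and $\mu=\sum_is_i$. If $\mu>\log^2n$, then $F$ has negligible probability and we are done. So assume that $\mu\le\log^2n$.

**Classes of misses.** In a miss at $v$, some child $i$ is won while $F_i$ holds. Let $j$ be the final value of its clock, and let $r=(r_1,\dots,r_j)$ list the gate times at which that clock advanced. Then $\ell\le r_\ell\le J$.

For fixed $i$ and $r$, consider the system with horizon $j$ given by the simulator of $i$, with forks decided according to the times $r$. A user of the gate induces a user of this system, who halts as soon as the actual times deviate from $r$. Let $B_{i,r}$ be the event that this user wins $i$ and $F_i$ holds.

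Split $B_{i,r}$ by Lemma 2 with $\delta=\delta_{h-1}$, and call the regular pieces $B^\varphi_{i,r}$. The remainders have total probability $\lesssim n\delta_{h-1}$.

A *class* is a pair $(r,\varphi)$, and there are $\lesssim1$ classes. For a given class, let $C$ be the set of children for which the piece $B_i:=B^\varphi_{i,r}$ exists. Put
$$b_0=\varphi_0\min\{|C|,K^{r_1}\},\qquad b_\ell=\varphi_\ell K^{r_{\ell+1}-\ell}\quad(1\le\ell<j),\qquad\beta=\min_\ell b_\ell .$$
As we will see, $2\beta$ bounds the probability that a user obtains from the class. The routine has a surplus over this amount.

**Lemma 7.** *For every class there is a plan with times $r$ and thresholds $\tau_\ell\gtrsim\varphi_\ell$ whose selected children have total mass $\gtrsim K\beta$. In particular, $K\beta\lesssim\mu\lesssim1$.*

*Proof.* Take $\tau=\varphi/\Lambda'$, where $\Lambda'\lesssim1$ is a sufficiently large power of two. For any observer of child $i$ with horizon $j$,
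$$\Pr[A^i_j\setminus R_1]\le\sum_{\ell=1}^{j-1}2\tau_\ell q_\ell .\tag{4}$$
To see this, consider the last check $\ell$ that fails. Then $R_{\ell+1}$ holds, although its conditional probability when the observer passed $\ell$ was at most $\tau_\ell+\xi\le2\tau_\ell$.

Let $i\in C$, and take a user witnessing that $B_i$ is $\varphi$-rich. Put $m=\Pr[B_i]\ge\varphi_0$. One of two cases applies.

*Case 1: on at least half of $B_i$, the virtual run $Y^i$ has not succeeded by step $j$.* Then a miss at $i$ is $(\varphi/2)$-rich, and $\varphi_0/2\ge\delta_{h-1}$. By (b) for $i$, the event $A^i_j$ is $\psi$-rich for observers, with $\psi_0\gtrsim K\varphi_0$ and $\psi_\ell\gtrsim\varphi_\ell$. We choose $\Lambda'$ so that $\tau_\ell\le\psi_\ell/(4L)$. By (4), at least half of that observer's success probability lies in $R_1$. Thus $w_i\gtrsim K\varphi_0$, and $i$ is eligible.

*Case 2: on at least half of $B_i$, the run $Y^i$ has succeeded by step $j$.* The user is an observer of $Y^i$ with $q_\ell\le m/\varphi_\ell$. For $\Lambda'\ge8L$, the right side of (4) is at most $m/4$. So with probability at least $m/4$, the event $B_i$ occurs and $Y^i$ satisfies all checks. Hence $w_i\ge\varphi_0/4$, and $i$ is eligible.

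In Case 2, however, $i$ cannot be selected. If it were, then on the event just described, induction on $\ell$ and Rule O would show that step $\ell$ of $i$ is executed by time $r_\ell$. There would be no fork, and $i$ would report success by time $r_j\le J$. This contradicts $F_i$.

If some eligible child is not selected, then the selected mass is at least $\operatorname{cap}/2\gtrsim K\beta$. Otherwise all of $C$ is selected and falls under Case 1, so the selected mass is $\gtrsim K|C|\varphi_0\ge K\beta$. Finally, $w_i\le s_i$ for each selected child, so the selected mass is at most $\mu$. ∎

**Proof of (a).** Write $F_{-i}=\bigcap_{k\ne i}F_k$. Conditioning on the variables below the other children leaves a valid user for child $i$.

Call $i$ *large* if $\Pr[A^i_J]\ge1/2$, and *small* otherwise. Every large child is a leader. Otherwise $K$ leaders would each succeed with probability at least $1/3$, contradicting $\mu\le\log^2n$. So there are $O(\log^2n)$ large children, and $F_i=\neg A^i_J$ for each of them. By (a) for a large child $i$,
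$$\Pr[i\text{ is won, and }F]\le\Pr[F_{-i}]\big(\Lambda\Pr[F_i]/K+\delta_{h-1}\big)\le\Lambda\Pr[F]/K+\delta_{h-1}.$$

Small children have $s_i\le1/2$. Therefore
$$\Pr[F_{-i}]\le2\Pr[F]\ \text{ for small }i,\qquad\Pr[F_{-i}\text{ holds for some small }i]\le(1+2\mu)\Pr[F].$$
Fix a class, and let $S$ be the sum of $\Pr[B_i\cap F_{-i}]$ over the small $i\in C$. Regularity at checkpoint $0$ gives $S\le4|C|\varphi_0\Pr[F]$. Regularity at checkpoint $\ell$ gives
$$\Pr[B_i\cap F_{-i}]\le2\varphi_\ell\Pr[\text{the clock of }i\text{ reaches }\ell+1\text{ at time }r_{\ell+1},\text{ and }F_{-i}].$$
Summing and using (P3), we get $S\le2\varphi_\ell K^{r_{\ell+1}-\ell}(1+2\mu)\Pr[F]$ for each $\ell<j$.

Together these bounds give $S\lesssim\beta\Pr[F]$, which is $\lesssim\Pr[F]/K$ by Lemma 7. Adding up the classes, the remainders and the large children proves (a).

**Proof of (b).** Let a user witness that $D_J$ is $\theta$-rich, with $m=\Pr[D_J]\ge\delta_h$ and passing probabilities $q_t$. The remainders account for at most $m/2$. So some class satisfies
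$$m\lesssim\sum_{i\in C}\Pr[B_i].$$
Fix this class. Put $\varphi_j=1$, and let $\ell(t)$ be the number of indices $\ell$ with $r_\ell\le t$. We first show that
$$\theta_0\lesssim\beta,\qquad\theta_t\lesssim\max\{\beta,\varphi_{\ell(t)}\}\quad(1\le t<J).\tag{5}$$

For $\ell<j$, let $V_{i,\ell}$ be the value of $B_i$ at its checkpoint $\ell$ if the induced user passes $\ell$, and zero otherwise. Put $U_\ell=\sum_{i\in C}V_{i,\ell}$. Then $m\lesssim\mathbb E[U_\ell]$. Regularity and (P3) give $U_\ell\le2b_\ell$ on every run. Choose $\ell^*$ with $b_{\ell^*}=\beta$. We obtain $\theta_0\le m\lesssim\beta$.

Now fix $t$ and put $\ell=\ell(t)$. If $\ell=j$, the bound in (5) is trivial, so let $\ell<j$. For every $\ell'\ge\ell$ we have $r_{\ell'+1}>t$, so $U_{\ell'}$ vanishes unless the gate's user passes $t$. If $\ell^*\ge\ell$, this gives $m\lesssim\beta q_t$, as required.

Suppose instead that $\ell^*<\ell$, and put $\lambda=1/(2\varphi_\ell)$. Give each child in $C$ a factor that equals 1 until its checkpoint $\ell^*$. From then on, the factor is
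$$\frac{1+\lambda\operatorname{val}(s,B_i)}{1+\lambda V_{i,\ell^*}},$$
where $s$ is the child's current view. We freeze the factor at checkpoint $\ell$, and count the value as zero if the induced user halts before then.

Each action changes at most one factor, so the product of the factors is a supermartingale starting at 1. We have $\lambda V_{i,\ell}\le1$, and $2^y\le1+y\le e^y$ for $y\in[0,1]$. Together with $U_{\ell^*}\le2\beta$, this yields
$$\mathbb E\big[2^{\lambda U_\ell}\big]\le e^{2\lambda\beta}.$$
Thus $U_\ell\le4\beta+2\varphi_\ell\log^2n$ except with negligible probability. As $U_\ell\le n$ always and $m\ge\delta_h$, we conclude that $m\lesssim(\beta+\varphi_\ell)q_t$. This proves (5).

It remains to exhibit an observer. Take the plan from Lemma 7. Since $K\beta\lesssim1$, we can choose a set $I$ of its selected children whose total mass $M$ satisfies $K\beta\lesssim M\le3/2$.

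The observer passes $t$ if some child in $I$ satisfies checks $1,\dots,\ell(t)$. By Rule O, this is known after step $t$ of the gate. If $R_1$ holds for some child in $I$, then the observer reaches time $J$ and $A_J$ occurs. Its success probability is therefore at least $1-e^{-M}\ge M/2$.

By (2), it passes $t$ with probability at most $\min\{1,2M/\tau_{\ell(t)}\}$. So $A_J$ is $\psi$-rich with
$$\psi_0=M/2\gtrsim K\beta,\qquad\psi_t\gtrsim\max\{M,\varphi_{\ell(t)}\}.$$
Comparing with (5) proves (b). This completes the proof of Lemma 6, and hence of Theorem 1. ∎

## 6 Conclusion

Read-once formulas of any fixed depth can be evaluated within a factor $O(n^\varepsilon)$ of the optimal expected cost, for every $\varepsilon>0$. Each level of the formula multiplies our cost by $K^3$ and can amplify the probability of a miss, so the argument does not extend to unbounded depth. Whether general read-once formulas admit the same guarantee remains open.

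We also do not know whether bounded depth allows a polylogarithmic ratio, or whether the method extends to threshold gates. The latter would give a common generalization of our formulas and the partition matroids of [12].
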